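\documentclass[a4paper,leqno]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\up}{\mathsf{U}}
\newcommand{\dn}{\mathsf{D}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\title{Least eigenvalue frameworks, vector colorings, and cores\\ in the Grassmann scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
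\maketitle

\begin{abstract}
\noindent For $n\ge 2r$ and $0\le t<r$, let $J_q(n,r,t)$ be the graph on the $r$-dimensional subspaces of $\F_q^n$ in which two subspaces are adjacent if they meet in dimension $t$. Godsil, Roberson, Rooney, \v{S}\'amal and Varvitsiotis proved that this graph is uniquely vector colorable (UVC) when $t=0$ and $n\ge 2r+1$. We decide the question for all $q,n,r,t$. The graph is UVC if and only if $r\ge 2t+1$, with two families of exceptions: it is not UVC when $t=0$ and $n=2r\ge4$, and it is UVC when $q=2$ and $n=2r=4t\ge 12$. The first family consists of the $q$-Kneser graphs $qK_{2r:r}$. We find all their optimal vector colorings and show that they are cores, which proves a conjecture of the same five authors. Along the way we settle the remaining cases of a conjecture of Brouwer, Cioab\u{a}, Ihringer and McGinnis on the least eigenvalue of $J_2(2r,r,t)$.
\end{abstract}

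\section{Introduction}\label{sec:intro}

A \emph{vector $k$-coloring} of a graph $G$ assigns unit vectors to the vertices so that adjacent vertices have inner product at most $-1/(k-1)$ \cite{KMS}. It is \emph{optimal} if the real number $k\ge2$ is as small as possible, and $G$ is \emph{uniquely vector colorable} (UVC) if all its optimal vector colorings have the same Gram matrix. A \emph{least eigenvalue framework} of $G$ is an assignment of vectors whose Gram matrix is the orthogonal projector onto the least eigenspace of the adjacency matrix. It is \emph{universally completable} \cite{LV} if no other positive semidefinite matrix agrees with this projector on the diagonal and on the edges.

Let $V=\F_q^n$ and $0\le t<r$. The graph $J_q(n,r,t)$ has the $r$-dimensional subspaces of $V$ as vertices, with
\[S\sim T\iff \dim(S\cap T)=t.\]
These are the graphs of the \emph{Grassmann scheme}. By duality we may, and always do, assume that $n\ge2r$. The case $t=r-1$ is the Grassmann graph, and the case $t=0$ is the $q$-Kneser graph $qK_{n:r}$.

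Godsil, Roberson, Rooney, \v{S}\'amal and Varvitsiotis \cite{UVC1} proved that for $n\ge 2r+1$ the least eigenvalue framework of $qK_{n:r}$ is universally completable, and hence that $qK_{n:r}$ is UVC. Our main result (Theorem~\ref{thm:main}) extends their theorem to a classification of the whole scheme, over every finite field. We show that
\[J_q(n,r,t)\text{ is UVC}\iff r\ge 2t+1,\]
with exactly two families of exceptions: $qK_{2r:r}$ is not UVC for $r\ge2$, and $J_2(4t,2t,t)$ is UVC for $t\ge3$.

The argument in \cite{UVC1} uses that the least eigenvectors of $qK_{n:r}$ are sums of weights on points. For general $t$ they are, as a rule, sums of weights on subspaces of dimension $t+1$. Our main tool is a description of the eigenvectors that vanish on the neighborhood of a vertex. To obtain it we use Dunkl's decomposition of functions on the subspace lattice \cite{Dunkl}, and show by comparing powers of $q$ that certain values of $q$-Hahn polynomials are never zero. In the opposite direction, a product construction gives new optimal vector colorings when $r\le 2t$.

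UVC graphs were first studied by Pak and Vilenchik \cite{Pak}. Further examples, among them Taylor graphs and some distance graphs of the hypercube, were found in \cite{UVC2}. Abiad, De Bruyn and van Veluw \cite{ABV} showed that a nontrivial Hoffman coloring prevents a connected 2-walk-regular graph from being UVC, which applies for instance to $J_2(4,2,1)$. Spaces of matrices similar to those below appear in work of Ciardo et al.\ \cite{Ciardo} on quantum homomorphisms to $q$-Kneser graphs and to complements of Grassmann graphs, for $n>2r$. As far as we know, no graph $J_q(n,r,t)$ with $t\ge1$ had been shown to be UVC.

\subsection{Applications to cores and eigenvalues}

A graph is a \emph{core} if each of its endomorphisms is an automorphism. The case $n=2r$ of the $q$-Kneser graphs was left open in \cite{UVC1}, apart from a computation for $2K_{4:2}$. In \cite[Section~3.2]{UVC2} the same authors conjectured that the graphs $qK_{2r:r}$ are cores but are not UVC. We prove both assertions for all $q$ and all $r\ge2$ (for $r=1$ the graph is complete). Moreover, we describe all optimal vector colorings of these graphs. Our classification also implies that $J_q(n,r,t)$ is a core whenever $r\ge2t+1$.

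The classification requires knowledge of the least eigenspace. For $(q,n)\ne(2,2r)$ this is provided by Brouwer, Cioab\u{a}, Ihringer and McGinnis \cite{BCIM} and by Cioab\u{a} and Gupta \cite{CG}. For $(q,n)=(2,2r)$ a different answer is predicted by \cite[Conjecture~5.5(ii)]{BCIM}, and proved there for $r-t\ge7$ and $t\ge5$. We prove this conjecture in full in Section~\ref{sec:least}. The change of eigenspace is what causes our second family of exceptions.

\section{Eigenvectors of the Grassmann scheme}\label{sec:eigenvectors}

\subsection{Basic definitions and notation}

{\em Subspaces.} We write $[k]=(q^k-1)/(q-1)$ and $[k]!=[1]\cdots[k]$, and $\qb{m}{k}$ is the Gaussian binomial coefficient. When nonzero, these integers are coprime to $q$. The set of $k$-dimensional subspaces ($k$-spaces) of a space $W$ is $L_k(W)$, and 1-spaces are called \emph{points}. We often use that two subspaces of equal dimension have a common complement.

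\medskip
\noindent{\em Harmonic functions.} Let $\dim W=m$. A function on $L_k(W)$ is extended by zero to all subspaces. For a function $f$ on subspaces, $(\up f)(S)$ is the sum of $f$ over the hyperplanes of $S$, and $(\dn f)(S)$ is its sum over the subspaces having $S$ as a hyperplane. A function $g$ on $L_a(W)$ has a \emph{lift} to $L_k(W)$, given by $g^{(k)}(S)=\sum_{A\subseteq S}g(A)$. For $k\ge a$ we have $g^{(k)}=\up^{k-a}g/[k-a]!$. We call $g$ \emph{harmonic} if $\dn g=0$, and denote the space of real harmonic functions on $L_a(W)$ by $\Harm_a(W)$. The following facts are standard \cite{Delsarte,Dunkl,Kantor}.
\begin{itemize}
\item[(H1)] $\Harm_a(W)\neq0$ if and only if $2a\le m$. On this space, lifting to $L_k(W)$ is injective if $a\le k\le m-a$ and is zero otherwise.
\item[(H2)] The lifts of the spaces $\Harm_a(W)$ to $L_k(W)$ are mutually orthogonal and span all functions on $L_k(W)$. In particular, for $a\ge1$ these lifts have sum zero.
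\item[(H3)] If $\alpha\in\Harm_a(W)$ and $0\le x\le m-2a$, then
\[\up\alpha^{(a+x)}=[x+1]\alpha^{(a+x+1)},\qquad \dn\alpha^{(a+x)}=q^a[m-2a-x+1]\alpha^{(a+x-1)}.\]
\item[(H4)] If $a\le k\le m-a$, then any function on $L_a(W)$ is determined by its lift to $L_k(W)$. Dually, any function $h$ on $L_{m-a}(W)$ is determined by the sums $\sum_{H\supseteq S}h(H)$ for $S\in L_k(W)$.
\end{itemize}

\noindent{\em Graphs.} Throughout, $G=J_q(n,r,t)$ and
\[j:=r-t\ge1.\]
For $0\le s\le r$, let $\E_s$ be the lift of $\Harm_s(V)$ to $L_r(V)$. The adjacency matrix of $G$ acts on $\E_s$ as a scalar $\theta_s$. Let $\X_s$ be the space of real symmetric matrices, indexed by $L_r(V)$, that vanish on the diagonal and on the edges of $G$ and whose columns lie in $\E_s$. Define $\X(G)$ in the same way, with the least eigenspace of $G$ in place of $\E_s$.

The graph $G$ is arc-transitive, hence 1-walk-regular, and the results of \cite[Sections~3.3 and~4.3]{UVC1} specialize as follows.

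\begin{theorem}[\cite{UVC1}]\label{thm:criterion}
Let $E$ be the projector onto the least eigenspace of $G$, let $d$ be its rank, and let $N=\qb nr$. The Gram matrices of the optimal vector colorings of $G$ are the matrices $\frac Nd(E+X)$ with $X\in\X(G)$ and $\lambda_{\min}(X)\ge-1$. Moreover, the following are equivalent: $G$ is UVC; its least eigenvalue framework is universally completable; $\X(G)=0$.
\end{theorem}

\subsection{Decomposing functions around a vertex}\label{sec:blocks}

In this section we split the complex functions on subspaces of $V$ into small blocks adapted to a fixed subspace $T$. The decomposition is due to Dunkl \cite{Dunkl}. We derive it here because the exact powers of $q$ matter later.

Write $V=T\oplus T'$ with $\dim T=r$; the assumption $n\ge2r$ is not used in this section. Extending each $\nu\in\Hom(T',T)$ by zero on $T$, we get an abelian group of invertible maps $1+\nu$. Every subspace $S$ lies in the orbit of exactly one subspace $C\oplus B$ with $C\subseteq T$ and $B\subseteq T'$. Namely, $C=S\cap T$ and $B$ is the projection of $S$ to $T'$. The stabilizer of $C\oplus B$ is given by the condition $\nu(B)\subseteq C$.

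Fix a nontrivial additive character $\psi$ of $\F_q$. For $\phi\in\Hom(T,T')$, say that $f$ has \emph{type} $\phi$ if
\[f((1+\nu)S)=\psi(\tr\nu\phi)f(S)\quad\text{for all }\nu\text{ and }S.\]
The space of all functions is the direct sum of the spaces of each type, and $\up$ and $\dn$ preserve types.

\begin{lemma}\label{lem:types}
Setting $f(C,B):=f(C\oplus B)$ identifies the functions of type $\phi$ with the functions supported on pairs with $C\subseteq\Ker\phi$ and $B\supseteq\im\phi$. At such a pair,
\begin{align}
(\up f)(C,B)&=q^{\dim B}\sum_{C'\lessdot C}f(C',B)+\sum_{B'\lessdot B}f(C,B'),\label{eq:up}\\
(\dn f)(C,B)&=\sum_{C\lessdot C'\subseteq T}f(C',B)+q^{r-\dim C}\sum_{B\lessdot B'\subseteq T'}f(C,B'),\label{eq:down}
\end{align}
where $\lessdot$ means ``is a hyperplane of''.
\end{lemma}
\begin{proof}
The character $\nu\mapsto\psi(\tr\nu\phi)$ is trivial on the stabilizer of $C\oplus B$ exactly when $\phi(C)=0$ and $\im\phi\subseteq B$. This gives the first claim.

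A hyperplane of $C\oplus B$ is either $C\oplus B'$ with $B'\lessdot B$, or meets $T$ in some $C'\lessdot C$. For each $C'$ there are $q^{\dim B}$ hyperplanes of the second kind, all of the form $(1+\nu)(C'\oplus B)$ with $\nu(B)\subseteq C$. Similarly, a subspace having $C\oplus B$ as a hyperplane is either $C'\oplus B$ with $C\lessdot C'$, or projects onto some $B'$ with $B\lessdot B'$. For each $B'$ there are $q^{r-\dim C}$ of the second kind, all of the form $(1+\nu)(C\oplus B')$ with $\nu(B)=0$. In both cases $1+\nu$ stabilizes $C\oplus B$, so the character takes the value $1$.
\end{proof}

Let $\phi$ have rank $\rho$. Choose bases of all the spaces $\Harm_a(\Ker\phi)$ and $\Harm_b(T'/\im\phi)$. For a pair $\alpha,\beta$ of basis elements put
\[k=r-\rho-2a,\qquad m=n-r-\rho-2b,\]
and define functions of type $\phi$ by
\[v_{x,y}(C,B)=\alpha^{(a+x)}(C)\,\beta^{(b+y)}(B/\im\phi).\]
By (H1), $v_{x,y}\ne0$ exactly when $0\le x\le k$ and $0\le y\le m$. It is supported on subspaces $S$ with
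\begin{equation}\label{eq:support}
\dim(S\cap T)=a+x,\qquad \dim S=\rho+a+b+x+y.
\end{equation}
We call the span of the $v_{x,y}$ a \emph{block} with parameters $(\rho,a,b)$. By (H2), the space of all functions is the direct sum of the blocks. Lemma~\ref{lem:types} and (H3) give
\begin{align}
\up v_{x,y}&=q^{\rho+b+y}[x+1]v_{x+1,y}+[y+1]v_{x,y+1},\label{eq:upv}\\
\dn v_{x,y}&=q^a[k-x+1]v_{x-1,y}+q^{r-a+b-x}[m-y+1]v_{x,y-1}.\label{eq:downv}
\end{align}
Write $\up=\up_1+\up_2$ according to the two terms of \eqref{eq:upv}. Then $\up_1\up_2=q\up_2\up_1$, so $\up^\ell=\sum_u\qb{\ell}{u}\up_2^{\ell-u}\up_1^u$ by the $q$-binomial theorem. Consequently,
\begin{equation}\label{eq:lift}
v_{x,y}^{(r)}=\sum_{\substack{\xi\ge x,\ \eta\ge y\\ \xi+\eta=r-\rho-a-b}}q^{(\xi-x)(\rho+b+y)}\qb{\xi}{x}\qb{\eta}{y}\,v_{\xi,\eta}.
\end{equation}

\subsection{Eigenvectors that vanish on a neighborhood}

We now come to our main tool.

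\begin{proposition}\label{prop:local}
Let $1\le s\le\min\{t+1,j\}$, and suppose that $f\in\E_s$ vanishes on all neighbors of the vertex $T$.
\begin{itemize}
\item[$(i)$] If $s\le t$ or $r<2s$, then $f=0$.
\item[$(ii)$] Otherwise, there are $g\in\Harm_s(T)$ and a real function $h$ with sum zero on the $(2r-s)$-spaces containing $T$ such that
\[f(S)=g(S\cap T)+h(S+T)\quad\text{whenever }\dim(S\cap T)=s.\]
If $n>2r$ then $h=0$. If both $g$ and $h$ are zero then $f=0$.
\end{itemize}
\end{proposition}
\begin{proof}
Blocks are invariant under $\up$ and $\dn$, and by \eqref{eq:support} under restriction to given values of $\dim S$ and $\dim(S\cap T)$. So the component of $f$ in any block vanishes on the neighbors of $T$, and equals $w^{(r)}$ for a harmonic function
\[w=\sum_{x=0}^{e}c_xv_{x,e-x},\qquad e=s-\rho-a-b.\]
Only blocks with $e\ge0$ contribute. We claim that $w=0$ if
\begin{equation}\label{eq:ordinary}
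a\le t\quad\text{and}\quad b\le n-2r+t.
\end{equation}

Assume \eqref{eq:ordinary}, and put $\xi=t-a\ge0$ and $\eta=j-\rho-b$. As $j\ge s$,
\[k-\xi=j-\rho-a\ge e,\qquad \eta\ge e,\qquad m-\eta=n-2r+t-b\ge0.\]
Thus $v_{\xi,\eta}$ is nonzero, and by \eqref{eq:support} it is the only one of the $v_{x,y}$ whose support meets the neighborhood of $T$. Also $e\le\min\{k,m\}$, so $v_{x,y}\ne0$ for all $x,y\ge0$ with $x+y\le e$. By \eqref{eq:downv}, the equation $\dn w=0$ therefore says that
\begin{equation}\label{eq:recurrence}
c_{x+1}=-q^{r-2a+b-x}\,\frac{[m-e+x+1]}{[k-x]}\,c_x\qquad(0\le x<e),
\end{equation}
where both brackets are nonzero. By \eqref{eq:lift}, the coefficient of $v_{\xi,\eta}$ in $w^{(r)}$ is
\begin{equation}\label{eq:hahn}
\sum_{x=0}^{\min\{e,\xi\}}c_x\,q^{(\xi-x)(s-a-x)}\qb{\xi}{x}\qb{\eta}{e-x},
\end{equation}
and this must be zero. If $w\ne0$ we may scale so that $c_0=1$. Each term of \eqref{eq:hahn} is then a power of $q$ times a ratio of integers coprime to $q$. From the term $x$ to the term $x+1$, the exponent of $q$ grows by
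\[(r-2a+b-x)-(\xi-x)-(s-a-x)+1=j-s+b+x+1\ge1.\]
So the first term has strictly smaller $p$-adic valuation than all others, where $p$ is the characteristic. Hence \eqref{eq:hahn} is nonzero, and this contradiction proves the claim.

Since $\rho+a+b\le s\le t+1$, condition \eqref{eq:ordinary} can fail only if $s=t+1$ and either
\[(\rho,a,b)=(0,s,0),\qquad\text{or}\qquad(\rho,a,b)=(0,0,s)\ \text{ and }\ n=2r.\]
By (H1), such blocks exist only if $r\ge2s$. This proves $(i)$.

In these remaining blocks $w$ is a multiple of $v_{0,0}$, and the multiple is real because $f$ and the functions $v_{0,0}$ are real. By \eqref{eq:lift}, at a vertex $S$ with $\dim(S\cap T)=s$ the blocks of the first kind contribute $g(S\cap T)$ for some $g\in\Harm_s(T)$. Those of the second kind contribute $q^{s^2}\beta^{(r-s)}(B)$ for some $\beta\in\Harm_s(T')$, where $S+T=T\oplus B$. Call this quantity $h(S+T)$. The function $h$ has sum zero by (H2), and it determines $\beta$ by (H1). This proves $(ii)$.
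\end{proof}

\section{Eigenvalue Frameworks}\label{sec:frameworks}

In this section we show that, for $1\le s\le t+1$, the space $\X_s$ is zero if and only if $s\le j$. The only exceptions are the graphs $qK_{2r:r}$ with $r\ge2$, for which we compute the space exactly.

\subsection{A product construction}

\begin{defn}
Let $\dim W=2s$. A \emph{seed of order $s$} is a nonzero real matrix $R$ indexed by $L_s(W)$ that is symmetric or antisymmetric, has harmonic columns, and satisfies $R(A,B)=0$ unless $A\oplus B=W$.
\end{defn}

\begin{lemma}\label{lem:seed}
For every $q$ and every $s\ge2$ there is a symmetric seed of order $s$.
\end{lemma}
\begin{proof}
We first show that seeds can be multiplied. Let $R_1,R_2$ be seeds of orders $s_1,s_2$ on $W_1,W_2$. For $A\subseteq W=W_1\oplus W_2$, let $A_1=A\cap W_1$ and let $A_2$ be the projection of $A$ to $W_2$. Set
\[R(A,B)=R_1(A_1,B_1)R_2(A_2,B_2),\]
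where a factor is zero if an argument has the wrong dimension. The columns of $R$ have type $0$ with respect to $W_1\oplus W_2$, and are harmonic by \eqref{eq:down}. If $R(A,B)\neq0$, then $A+B$ contains $W_1$ and projects onto $W_2$, so $A\oplus B=W$. Hence $R$ is a seed of order $s_1+s_2$. It is symmetric when $R_1,R_2$ are both symmetric or both antisymmetric, and is antisymmetric otherwise.

For $s=1$, harmonic means having sum zero. Let $e_0,\ldots,e_q$ be the indicator vectors of the points of $\F_q^2$. Then $\sum_{i\in\mathbb{Z}_3}(e_ie_{i+1}^\top-e_{i+1}e_i^\top)$ is an antisymmetric seed of order 1, and its powers settle all even $s$. If $q\ge3$, then $uv^\top+vu^\top$ with $u=e_0-e_1$ and $v=e_2-e_3$ is a symmetric seed of order 1, and its powers settle all $s$.

For $q=2$ and odd $s\ge3$ it suffices to find an antisymmetric seed of order 2, which we can multiply by $s-2$ antisymmetric seeds of order 1. We use the Klein correspondence, realizing the Klein quadric on the even subsets of an 8-set modulo complementation, with quadratic form $|x|/2\bmod 2$. This identifies the 35 elements of $L_2(\F_2^4)$ with the partitions of the 8-set into two 4-sets. Represent the partition of $A$ by a vector $\sigma_A\in\{\pm1\}^8$ with sum zero. For distinct $A,B$, the product $\sigma_A^\top\sigma_B$ is $0$ if $A\cap B\ne0$ and is $\pm4$ otherwise. Given an antisymmetric $8\times8$ matrix $\Omega$, put
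\[R(A,B)=(\sigma_A^\top\sigma_B)(\sigma_A^\top\Omega\,\sigma_B).\]
This matrix is antisymmetric and vanishes unless $A\cap B=0$. It is nonzero for a suitable $\Omega$, since $\sigma_A$ and $\sigma_B$ are independent for $A\ne B$. The seven 2-spaces through a point $P$ give an orthogonal basis of the vectors with sum zero, so $\sum_{A\supseteq P}(\sigma_A^\top\sigma_B)\sigma_A=8\sigma_B$. Therefore $\sum_{A\supseteq P}R(A,B)=8\sigma_B^\top\Omega\,\sigma_B=0$, and $R$ is a seed.
\end{proof}

\begin{theorem}\label{thm:flex}
If $j<s\le r$, then $\X_s\ne0$.
\end{theorem}
\begin{proof}
As $s\ge2$ and $2s\le n$, there is a symmetric seed $R$ of order $s$ on a subspace $W\subseteq V$. Its columns, extended by zero, are harmonic on $V$. For $S,T\in L_r(V)$ define
\[X(S,T)=\sum_{A\subseteq S\cap W}\ \sum_{B\subseteq T\cap W}R(A,B).\]
This is the lift of $R$ in both variables. So $X$ is symmetric, has its columns in $\E_s$, and is nonzero by (H1).

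Now apply (H1) inside $W$. Since $\dim W=2s$, a function in $\Harm_s(W)$ lifts to zero in every dimension other than $s$. Hence $X(S,T)\ne0$ forces $S\cap W$ and $T\cap W$ to be $s$-spaces with $R(S\cap W,T\cap W)\ne0$. Then $S\cap W$ and $S\cap T$ are subspaces of $S$ with trivial intersection, so
\[\dim(S\cap T)\le r-s<t.\]
Thus $X$ vanishes on the diagonal and on the edges.
\end{proof}

\subsection{A condition for rigidity}

For the converse we apply Proposition~\ref{prop:local} to every column of a matrix in $\X_s$, and use symmetry to compare the columns.

\begin{lemma}\label{lem:glue}
Let $s=t+1\le j$ and $r\ge 2s$. Given $X\in\X_s$, let $g_T,h_T$ be the functions that Proposition~\ref{prop:local} attaches to column $T$. For $A\in L_s(V)$ and $H\in L_{2r-s}(V)$ with $A\subseteq H$, the number
\begin{equation}\label{eq:Phi}
\Phi(A,H):=g_T(A)+h_T(H)
\end{equation}
is the same for all vertices $T$ with $A\subseteq T\subseteq H$. If $\Phi=0$, then $X=0$.
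\end{lemma}
\begin{proof}
If $S/A$ and $T/A$ are complementary in $H/A$, then the values of \eqref{eq:Phi} for $T$ and for $S$ are $X(S,T)$ and $X(T,S)$, which are equal. Any two choices of $T/A$ have a common complement, so the first claim follows. If $\Phi=0$, then summing \eqref{eq:Phi} over $A\subseteq T$ gives $h_T=0$, and so $g_T=0$. Hence every column of $X$ is zero.
\end{proof}

The next lemma is needed only for $n=2r$. It fails for $s=1$, and this is why the $q$-Kneser graphs are exceptional.

\begin{lemma}\label{lem:constant}
Let $2\le s<r$, let $\dim Y=r+1$, and let $g$ be a function on $L_s(Y)$. Suppose that for every $T\in L_r(Y)$ the sum
\[c(T)=\sum_{A_0\subseteq A\subseteq T}g(A)\]
does not depend on the choice of $A_0\in L_{s-1}(T)$. Then $g$ is constant.
\end{lemma}
\begin{proof}
Let $A_0\lessdot A$ with $A\in L_s(Y)$. There are $[r-s+1]$ hyperplanes $T$ of $Y$ containing $A$, and $[r-s]$ of them contain any other given $s$-space through $A_0$. Hence
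\begin{equation}\label{eq:csum}
\sum_{T\supseteq A}c(T)=q^{r-s}g(A)+[r-s](\dn g)(A_0).
\end{equation}
So $\dn g$ takes the same value on all hyperplanes of $A$. The Grassmann graph on $L_{s-1}(Y)$ is connected, and therefore $\dn g$ is constant. It follows that $\sum_{T\supseteq A_0}c(T)=[r-s+1](\dn g)(A_0)$ is independent of $A_0$. As $1\le s-1\le r$, fact (H4) shows that $c$ is constant. Now $g$ is constant by \eqref{eq:csum}.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $1\le s\le\min\{t+1,j\}$. Then $\X_s=0$, unless $t=0$ and $n=2r\ge4$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:local}$(i)$ we may assume that $s=t+1$ and $r\ge2s$. Let $X\in\X_s$, and use the notation of Lemma~\ref{lem:glue}.

First let $n>2r$, so that every $h_T$ is zero. Then $g_S(A)=g_T(A)$ whenever $S\cap T=A$. For any two vertices containing $A$ there is a third that meets each of them exactly in $A$. So $g_T(A)=g(A)$ for a single function $g$ on $L_s(V)$. Each $g_T$ has sum zero, so $g^{(r)}=0$. By (H4) we get $g=0$, and thus $X=0$.

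Now let $n=2r$ and $t\ge1$, so that $s\ge2$. Fix $H\in L_{2r-s}(V)$. Since $g_T$ is harmonic, for every vertex $T\subseteq H$ and every $A_0\in L_{s-1}(T)$ we have
\[\sum_{A_0\subseteq A\subseteq T}\Phi(A,H)=[r-s+1]\,h_T(H).\]
By Lemma~\ref{lem:constant}, the function $\Phi(\cdot,H)$ is constant on $L_s(Y)$ for every $Y\in L_{r+1}(H)$. As $2s\le r<\dim H$, any two $s$-spaces of $H$ lie in such a $Y$. Hence $\Phi(A,H)=h(H)$ for a function $h$ on $L_{n-s}(V)$. Averaging \eqref{eq:Phi} over $A\subseteq T$ gives $h(H)=h_T(H)$, and so $\sum_{H\supseteq T}h(H)=0$ for all $T$. By (H4) we get $h=0$, and again $X=0$.
\end{proof}

\subsection{Application: $q$-Kneser graphs with $n=2r$}

For a real function $g$ on the points of $V$ and a subspace $W$, let $g(W)$ denote the sum of $g$ over the points of $W$.

\begin{theorem}\label{thm:kneser}
Let $t=0$ and $n=2r\ge4$. The formula
\[X_g(S,T)=g(S\cap T)-q^{\dim(S\cap T)-r}\,g(S+T)\]
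defines a linear bijection $g\mapsto X_g$ from the functions with $g(V)=0$ onto $\X_1$. In particular, $\dim\X_1=[2r]-1$.
\end{theorem}
\begin{proof}
In this proof $A$ denotes a point and $H$ a hyperplane of $V$. Let $g(V)=0$. If $W$ has codimension $c\ge1$, then a point lies in $[c]$ or $[c-1]$ of the hyperplanes through $W$, according as it lies in $W$ or not. So $\sum_{H\supseteq W}g(H)=q^{c-1}g(W)$. With $h_g(H):=q^{1-r}g(H)$, this gives
\begin{equation}\label{eq:Xg}
X_g(S,T)=\sum_{A\subseteq S\cap T}g(A)-\sum_{H\supseteq S+T}h_g(H),\qquad \sum_{H\supseteq T}h_g(H)=g(T).
\end{equation}
Thus $X_g$ is symmetric and vanishes on the edges and the diagonal. Its column $T$ is a combination of the indicator functions of the sets $\{S:S\supseteq A\}$ and $\{S:S\subseteq H\}$. The former lie in $\E_0+\E_1$. So do the latter, because $S\cap H$ has $[r]$ or $[r-1]$ points according as $S\subseteq H$ or not. All these sets have size $\qb{2r-1}{r-1}$, so by \eqref{eq:Xg} the column has sum zero. Hence $X_g\in\X_1$.

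Every pair $A\subseteq H$ arises as $S\cap T$, $S+T$. So if $X_g=0$, then $g(A)=h_g(H)$ for all such pairs. Any two points lie in a hyperplane, so $g$ is constant and hence zero. This proves injectivity.

Finally, let $X\in\X_1$ and take $\Phi$ from Lemma~\ref{lem:glue}. If $H,H'$ both contain the points $A,A'$, then some vertex $T$ lies between $A+A'$ and $H\cap H'$, because $2\le r\le n-2$. By \eqref{eq:Phi}, the difference
\[\delta(A,A')=\Phi(A,H)-\Phi(A',H)\]
is therefore independent of $H\supseteq A+A'$. Any three points lie in a hyperplane, so $\delta(A,A')+\delta(A',A'')=\delta(A,A'')$. Hence $\delta(A,A')=g(A)-g(A')$ for some $g$, which we normalize by $g(V)=0$. Then $\Phi(A,H)=g(A)-h(H)$ for a function $h$ on hyperplanes.

The sum of \eqref{eq:Phi} over the $[r]$ points in $T$ and the $[r]$ hyperplanes through $T$ is zero. Thus $\sum_{H\supseteq T}h(H)=g(T)$ for all $T$, and $h=h_g$ by \eqref{eq:Xg} and (H4). So $X$ and $X_g$ have the same function $\Phi$, and Lemma~\ref{lem:glue} applied to $X-X_g$ gives $X=X_g$.
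\end{proof}

\section{Vector Colorings}\label{sec:colorings}

\subsection{The least eigenspace}\label{sec:least}

To use the previous section we must locate the least eigenvalue. The eigenvalues of $G$ are (see \cite{BCIM,CG})
\begin{equation}\label{eq:theta}
\theta_i=\sum_{h=\max\{0,i-j\}}^{\min\{i,t\}}(-1)^{i-h}m_{i,h},
\end{equation}
where
\[m_{i,h}=q^{j(j-i+h)+\binom{i-h}{2}}\qb ih\qb{r-h}{j}\qb{n-r-i+h}{n-r-j}.\]

\begin{theorem}[\cite{BCIM}, {\cite[Section 3]{CG}}]\label{thm:CG}
Suppose that $(q,n)\ne(2,2r)$. Then $|\theta_0|>|\theta_1|>\cdots>|\theta_r|$, and $\theta_i$ has the sign of the last term of \eqref{eq:theta}. In particular, the least eigenspace of $G$ is $\E_{t+1}$.
\end{theorem}

For the remaining case we also estimate the alternating sum \eqref{eq:theta}, as these papers do, but its last term need no longer dominate.

\begin{proposition}\label{prop:binary}
Let $q=2$ and $n=2r$.
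\begin{itemize}
\item[$(i)$] We have $\theta_i>0$ for $i<t$. If $t=1$ or $(t,j)=(2,2)$, then also $\theta_t>0$.
\item[$(ii)$] If $t\le1$ or $(t,j)=(2,3)$, then the least eigenspace is $\E_{t+1}$.
\item[$(iii)$] If $t\ge2$, $j\ge3$ and $r\ge6$, then the least eigenspace is $\E_t$.
\end{itemize}
\end{proposition}
\begin{proof}
For $t=0$ we have $\theta_i=(-1)^i2^{r(r-i)+\binom i2}$, whose absolute value is strictly decreasing. So let $t\ge1$, and put $\pi_k=1-2^{-k}$. For $h$ in the range of \eqref{eq:theta},
\[\gamma_{i,h}:=\frac{m_{i,h-1}}{m_{i,h}}=\frac{\pi_h\,\pi_{r-h+1}\,\pi_{j-i+h}}{(2^{t-h+1}-1)\,\pi_{i-h+1}\,\pi_{r-i+h}}<\frac{1}{(2^{t-h+1}-1)\,\pi_{i-h+1}}.\]
Outside this range we take $m_{i,h}$ and $\gamma_{i,h}$ to be zero. Thus $\gamma_{i,h}<2/3$ for $h<t$, and $\gamma_{i,t}<2$. For $i<t$ the terms of \eqref{eq:theta} increase in absolute value and the last is positive, so $\theta_i>0$. For $i\ge t$, writing $M_i=m_{i,t}$, we get
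\begin{equation}\label{eq:sandwich}
1-\gamma_{i,t}\le(-1)^{i-t}\frac{\theta_i}{M_i}\le1-\gamma_{i,t}(1-\gamma_{i,t-1}).
\end{equation}
In particular $|\theta_i|\le M_i$. Moreover, for $0\le u<j$,
\begin{equation}\label{eq:Mratio}
\frac{M_{t+u+1}}{M_{t+u}}=2^{u-j}\pi_{j-u}\,\frac{\pi_{t+u+1}}{\pi_{u+1}\,\pi_{r-u}}.
\end{equation}
For $u=0$ this is at most $2^{1-j}\pi_j$, and for $u\ge1$ it is at most $\frac14\cdot\frac{16}{9}=\frac49$.

\smallskip
\emph{The case $t=1$.} Here $\theta_i=(-1)^{i-1}M_i(1-\gamma_{i,1})$ and $\gamma_{i,1}<\pi_1/\pi_i$. So $\theta_i>0$ for odd $i$, and $\theta_2<-M_2/3$. For $i\ge4$ we have $|\theta_i|\le\frac{16}{81}M_2<|\theta_2|$.

\smallskip
\emph{Two small cases.} For $(t,j)=(2,2)$ we find $\theta_2=560-588+70>0$. For $(t,j)=(2,3)$ we find
\begin{align*}
\theta_2&=79360-100800+17360=-4080,\\
\theta_3&=-15680+11760-1240=-5160,
\end{align*}
while $M_4=3920$ and $M_5=1240$. This completes $(i)$ and $(ii)$.

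\smallskip
\emph{The eigenvalue $\theta_t$ in $(iii)$.} Put $y=2^{-j}$ and $z=1-\pi_t/\pi_r$. Then $0\le z\le2^{-t}$ and $\pi_{t-1}/\pi_{r-1}\le1-2z$. Hence
\begin{align*}
\gamma_{t,t}&=2\pi_j\pi_{j+1}\frac{\pi_t}{\pi_r}\ge(2-3y)(1-z),\\
\gamma_{t,t-1}&=\frac49\pi_{j-1}\pi_{j+2}\frac{\pi_{t-1}}{\pi_{r-1}}\le\frac49(1-2y)(1-2z).
\end{align*}
By \eqref{eq:sandwich} we have $\theta_t/M_t\le1-F(y,z)$, where
\[F(y,z)=(2-3y)(1-z)\Big(1-\tfrac49(1-2y)(1-2z)\Big).\]
The point $(y,z)$ lies in $[0,\frac1{16}]\times[0,\frac14]$ if $j\ge4$, and in $[0,\frac18]^2$ if $j=3$. On these rectangles $F$ is concave in each variable separately, so its minimum is attained at a corner. The corner values are $\frac{10}{9},\frac{319}{288},\frac76,\frac{841}{768}$ for the first rectangle and $\frac{10}9,\frac{13}{12},\frac76,\frac{273}{256}$ for the second. Therefore
\[\theta_t\le-\tfrac{17}{256}M_t.\]

\emph{The later eigenvalues in $(iii)$.} It remains to show that $-\theta_i<\frac{17}{256}M_t$ for $i>t$. We have
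\[\gamma_{t+1,t}=\frac{\pi_t\,\pi_{j+1}\,\pi_{j-1}}{\pi_2\,\pi_{r-1}},\qquad \gamma_{t+1,t-1}=\frac8{21}\cdot\frac{\pi_{t-1}\,\pi_{j+2}\,\pi_{j-2}}{\pi_{r-2}}.\]
If $j\ge4$, then $\gamma_{t+1,t}(1-\gamma_{t+1,t-1})\ge\pi_5\pi_3\cdot\frac{13}{21}>\frac12$. By \eqref{eq:sandwich} and \eqref{eq:Mratio}, we get $-\theta_i\le M_{t+1}/2\le M_t/16$ for all $i>t$.

If $j=3$, then $t\ge3$, and $\omega:=\pi_t/\pi_{t+2}$ lies in $[\frac{28}{31},1]$. Since $\pi_{t-1}/\pi_{t+1}\le\omega$,
\[\gamma_{t+1,t}(1-\gamma_{t+1,t-1})\ge\tfrac{15}{16}\omega\big(1-\tfrac{31}{168}\omega\big)\ge\tfrac{175}{248}>\tfrac7{10}.\]
By \eqref{eq:Mratio}, $M_{t+1}\le\frac7{32}M_t$ and $M_{t+2}=\frac14M_{t+1}$. So $-\theta_{t+1}<\frac{21}{320}M_t$, and $|\theta_i|\le\frac7{128}M_t$ for $i\ge t+2$. Both constants are less than $\frac{17}{256}$.
\end{proof}

\begin{remark}
Conjecture 5.5(ii) of \cite{BCIM} asserts that $\theta_t$ is least in the range of $(iii)$, and that it is also negative for $(t,j)=(2,3)$ and for $j=2$, $t\ge4$. Only the last case is not covered above. There $\omega=\pi_t/\pi_{t+2}\ge\frac{20}{21}$, so
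\[\gamma_{t,t}(1-\gamma_{t,t-1})\ge\tfrac{21}{16}\omega\big(1-\tfrac5{24}\omega\big)\ge\tfrac{505}{504},\]
and $\theta_t<0$ by \eqref{eq:sandwich}. Thus the conjecture holds in full.
\end{remark}

\subsection{Uniqueness of vector colorings}

We can now state and prove the classification.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, $n\ge2r$ and $0\le t<r$. The graph $J_q(n,r,t)$ is uniquely vector colorable if and only if one of the following holds:
\begin{itemize}
\item[(a)] $r\ge2t+1$, and we are not in the case $t=0$, $n=2r\ge4$;
\item[(b)] $q=2$ and $n=2r=4t\ge12$.
\end{itemize}
These are also exactly the cases in which its least eigenvalue framework is universally completable.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:criterion} we must decide when $\X(G)=0$.

In case (a) we have $j\ge t+1$. By Theorem~\ref{thm:CG} and Proposition~\ref{prop:binary}, the least eigenspace is a single $\E_s$ with $1\le s\le t+1$. In case (b) we have $j=t\ge3$, and the least eigenspace is $\E_t$ by Proposition~\ref{prop:binary}$(iii)$. In both cases $\X(G)=0$ by Theorem~\ref{thm:rigid}.

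If $t=0$ and $n=2r\ge4$, then $\X(G)=\X_1$, which is nonzero by Theorem~\ref{thm:kneser}.

In all other cases $j\le t$ and (b) fails. We claim that the least eigenspace contains some $\E_s$ with $s>j$. For $(q,n)\ne(2,2r)$ this follows from Theorem~\ref{thm:CG}. For $(q,n)=(2,2r)$ we have $j<t$ or $j=t\le2$. So $\theta_0,\ldots,\theta_j$ are positive by Proposition~\ref{prop:binary}$(i)$, whereas the least eigenvalue is negative. This proves the claim, and Theorem~\ref{thm:flex} gives $\X(G)\supseteq\X_s\ne0$.
\end{proof}

For the exceptional $q$-Kneser graphs, Theorems~\ref{thm:criterion} and~\ref{thm:kneser} give more.

\begin{corollary}
For $r\ge2$, the Gram matrices of the optimal vector colorings of $qK_{2r:r}$ are the matrices $\frac Nd(E+X_g)$ with $g(V)=0$ and $\lambda_{\min}(X_g)\ge-1$. They form a convex set of dimension $[2r]-1$.
\end{corollary}

\subsection{Cores}

The passage from unique vector colorings to cores in the next proof is that of \cite[Theorem~3.3]{UVC2}.

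\begin{corollary}\label{cor:core}
The graphs in (a) and (b) of Theorem~\ref{thm:main} are cores.
\end{corollary}
\begin{proof}
Let $S\mapsto p_S$ be the optimal vector coloring. By uniqueness, the equivalence relation $p_S=p_T$ is invariant under $GL(V)$, which acts primitively on $L_r(V)$. Adjacent vertices are inequivalent, so the $p_S$ are distinct. For any endomorphism $f$, the vector coloring $S\mapsto p_{f(S)}$ is optimal and so has the same Gram matrix. Hence $f$ is injective.
\end{proof}

This argument is not available for $qK_{2r:r}$. We use instead the Erd\H{o}s--Ko--Rado theorem for vector spaces with its equality case \cite{Newman,Tanaka}. It states that an independent set of $qK_{2r:r}$ has at most $\qb{2r-1}{r-1}$ vertices, with equality only for the set of all $r$-spaces through a point and the set of all $r$-spaces in a hyperplane.

\begin{theorem}\label{thm:core}
The graph $qK_{2r:r}$ is a core for all $q$ and $r$. Consequently, $J_q(n,r,t)$ is a core whenever $r\ge2t+1$.
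\end{theorem}
\begin{proof}
Let $f$ be a retraction of $qK_{2r:r}$ onto its core $K$. We recall the standard fact that all fibers of $f\colon qK_{2r:r}\to K$ have the same size \cite{HT}. Indeed, for any automorphism $\sigma$, the map $f\sigma$ restricts to an automorphism of $K$. So $\sigma(K)$ meets every fiber exactly once, and averaging over the transitive automorphism group gives the fact. It therefore suffices to find a fiber of size one.

For a point $P$, the set $I_P=\{S:P\subseteq f(S)\}$ is independent. The sizes of these $[2r]$ sets add up to $[r]\qb{2r}{r}=[2r]\qb{2r-1}{r-1}$, so all of them are maximum. Thus each $I_P$ is defined by a point or by a hyperplane. Let $\mathcal A$ and $\mathcal H$ be the sets of points and hyperplanes that occur. Two vertices in the same fiber contain the same members of $\mathcal A$ and lie in the same members of $\mathcal H$.

If $\mathcal A$ contains $r$ independent points, then their span is alone in its fiber. The same is true of the intersection of $r$ independent hyperplanes in $\mathcal H$. If neither exists, then all points of $\mathcal A$ lie in one $r$-space, and all hyperplanes of $\mathcal H$ contain one $r$-space. A common complement $S$ of these two $r$-spaces belongs to no $I_P$. This is impossible, since $f(S)$ contains a point.

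The last assertion now follows from Corollary~\ref{cor:core}.
\end{proof}

\section{Concluding remarks}

We have determined which graphs of the Grassmann scheme are uniquely vector colorable. The threshold $r\ge2t+1$ comes from comparing the index $s$ of the least eigenspace with $j=r-t$. When $s>j$, a seed of order $s$ produces new optimal vector colorings. When $s\le j$, an eigenvector is nearly determined by its values on one neighborhood, and symmetry removes the remaining freedom, except for $qK_{2r:r}$.

Two questions are left open. The first is to describe all optimal vector colorings when $r\le 2t$; for example, we do not know whether $\X(G)$ is spanned by lifts of seeds. The second is to classify the UVC graphs of the Johnson scheme, beyond the Kneser graphs treated in \cite{UVC1}. There the least eigenspace is known only in certain ranges \cite{BCIM}, and neither of our two main steps carries over. The valuation argument of Proposition~\ref{prop:local} has no analog at $q=1$, and a seed of order 1 needs at least three points.

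\end{document}
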